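\documentclass[preprintnumbers,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Curzon--Ahlborn Efficiency at Maximum Power in an Autonomous Brownian Heat Engine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Brownian particle that lifts a load in a static periodic potential and a static temperature field $T_c\le T(x)\le T_h$. With an exponential temperature profile, this engine is known to have the Curzon--Ahlborn efficiency at stall, where it delivers no power. Here we obtain that efficiency at maximum power. At a given mean-square force $G$ and friction $\gamma$, the largest overdamped power over all potentials, loads and temperature profiles is $(\sqrt{T_h}-\sqrt{T_c})^2G/(4\gamma\sqrt{T_hT_c})$, and every engine that reaches it has efficiency exactly $1-\sqrt{T_c/T_h}$. A logarithmic ratchet attains this maximum, and the whole optimal power--efficiency curve, at finite current and without any limiting procedure. For the exponential profile we find the exact optimum in both directions of motion. A particle that moves down the gradient delivers less than one third of the maximum, whereas one that moves up the gradient can come arbitrarily close to it. Finally, we include the heat carried by the kinetic energy. The same curve bounds the engine at every mass once $G$ is supplemented by a temperature-gradient term, and it is approached by exponential profiles for which that term is negligible.
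\end{abstract}

\maketitle

\section{Introduction}

How much power can a single particle draw from a fixed temperature pattern? At what efficiency does it deliver that power? For a macroscopic engine limited by linear heat conduction, Curzon and Ahlborn \cite{CA} found that the efficiency at maximum power is
\begin{equation}
\eta_{CA}=1-\sqrt{T_c/T_h},
\end{equation}
which lies below the Carnot value $\eta_C=1-T_c/T_h$. The simplest autonomous microscopic engine for which these questions can be asked is that of B\"uttiker and Landauer \cite{Buttiker,Landauer}, in which a particle diffuses through a periodic potential and a periodic temperature field.

Taye \cite{Taye25} showed that a sawtooth potential with an \emph{exponentially decreasing} temperature has efficiency exactly $\eta_{CA}$ in the quasistatic limit. The current and the power both vanish in that limit. A later study \cite{Taye26} treated \emph{arbitrary} profiles in the same sawtooth. It found the global optimum at stall and reduced the finite-current problem to nonlocal optimality conditions. Berger, Schmiedl and Seifert \cite{BSS} instead optimized the \emph{potential} for a given profile, and found that the current diverges as the profile approaches a step.

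The efficiency $\eta_{CA}$ has been obtained at maximum power for externally driven particles in the weakly damped regime \cite{DKL,Chen} and for cycles with symmetric low dissipation \cite{Esposito}. The autonomous engine faces a further obstacle. The particle carries kinetic energy from hot to cold regions \cite{DA,HS}, and this leak survives the small-mass limit even for smooth profiles \cite{MS,Celani}. In the inertial engines simulated by Benjamin \cite{Benjamin}, it kept the efficiency at maximum power below $\eta_{CA}$.

Since the unconstrained power is unbounded, some resource must be held fixed, just as Curzon and Ahlborn fixed the thermal conductances. We fix the mean-square force $G$ on the particle. Fu, Taghvaei, Chen and Georgiou \cite{Fu} introduced this resource for driven cycles. They constrained it at each instant and obtained upper and lower bounds on the power that differ by a factor $(T_h-T_c)/(T_h+T_c)$. For the autonomous engine we solve the problem exactly. Our central result is
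\begin{equation}
\max\dot W=\frac{(\sqrt{T_h}-\sqrt{T_c})^2}{4\sqrt{T_hT_c}}\,\frac{G}{\gamma},
\qquad \eta=\eta_{CA}\ \text{at the maximum},
\label{main}
\end{equation}
where the potential, the load and the temperature profile are all optimized together. We identify every maximizer, determine the largest power at each higher efficiency, and show that the optimum survives the kinetic heat leak.

The upper bounds use the Cauchy--Schwarz relation between currents and entropy production. This idea is due to Shiraishi, Saito and Tasaki \cite{SST} and to Dechant and Sasa \cite{DS}, who also applied it to temperature ratchets. What we add is a form that is sharp at every temperature ratio, the static engines that attain it, and the results for the exponential profile and for finite mass.

Section II defines the model. In Section III we solve the logarithmic ratchet, and in Section IV we prove that it is optimal. Section V treats the exponential profile. Section VI includes inertia, and Section VII gives the conclusions.

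\section{Model Description}

The particle moves in the potential $U(x)=U_s(x)+fx$, where $U_s$ has period $L$ and $f$ is the load. The total force $F=-U'$ may be any bounded periodic function. The temperature may be any measurable periodic function with $0<T_c\le T(x)\le T_h$. We set $k_B=1$ and write
\begin{equation}
\tau=\frac{T_h}{T_c}>1,\qquad \alpha=\ln\tau,\qquad T_*=\sqrt{T_hT_c},\qquad \Delta=\sqrt{T_h}-\sqrt{T_c}.
\end{equation}
As in Refs.~\cite{Taye25,Taye26}, the steady-state density $P$ and the constant current $J$ obey
\begin{equation}
\gamma J=FP-(TP)',\qquad \int P\,dx=1 .
\label{smol}
\end{equation}
Integrals without limits run over one period. Equation (\ref{smol}) has a unique periodic solution, and $TP$ is positive and continuous even where $T$ jumps \cite{Taye26}.

The heat absorbed per unit length and time is $q=-FJ$. The power, heat input and efficiency are
\begin{equation}
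\dot W=fLJ=\int q\,dx,\qquad \dot Q_{\rm in}=\int q_+\,dx,\qquad \eta=\frac{\dot W}{\dot Q_{\rm in}},
\label{defs}
\end{equation}
where $q_\pm=\max(\pm q,0)$. For a symmetric sawtooth of height $U_0$ this gives the usual input $U_0+fL/2$ per period. We call the system an engine when $\dot W>0$. The resource that we hold fixed is
\begin{equation}
G=\int F^2P\,dx .
\end{equation}
Stretching $U$ and $T$ along $x$ by a factor $a$ divides $\dot W$, $\dot Q_{\rm in}$ and $G$ by $a^2$. The power alone can therefore be made arbitrarily large, while $\eta$ and $\gamma\dot W/G$ depend only on the shape of the engine.

By reflection we may take $J>0$. It is then convenient to use the length $y=TP/(\gamma J)$, in terms of which Eq.~(\ref{smol}) reads
\begin{equation}
F=\frac{T(1+y')}{y},\qquad \frac1J=\gamma\int\frac yT\,dx .
\label{inverse}
\end{equation}
Conversely, any positive periodic $y$ with bounded slope defines a force through Eq.~(\ref{inverse}), together with its exact steady state. The power and the mean-square force become
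\begin{equation}
\dot W=-J\int\frac{T(1+y')}{y}\,dx,\qquad G=\gamma J\int\frac{T(1+y')^2}{y}\,dx .
\label{WG}
\end{equation}

\section{Steady State Current, Efficiency, and Power of the Logarithmic Ratchet}

Choose slopes $s_h>1$ and $s_c>0$, and divide the period into lengths $\ell_h$ and $\ell_c$ with $s_h\ell_h=s_c\ell_c=D$. For $y_0>0$, let
\begin{equation}
(T,y)=\begin{cases}(T_h,\ y_0-s_hx),&-\ell_h<x<0,\\ (T_c,\ y_0+s_cx),&0<x<\ell_c.\end{cases}
\end{equation}
Equation (\ref{inverse}) shows that the potential is logarithmic on each branch, with its barrier top at $x=0$:
\begin{equation}
U=-\theta_{h,c}\ln\frac{y}{y_0},\qquad \theta_h=T_h\Big(1-\frac1{s_h}\Big),\qquad \theta_c=T_c\Big(1+\frac1{s_c}\Big).
\label{logU}
\end{equation}
With $\Lambda=\ln(1+D/y_0)$, the current is given by $1/J=\gamma(y_0+D/2)(\ell_h/T_h+\ell_c/T_c)$, and
\begin{equation}
\frac{\dot W}{J}=(\theta_h-\theta_c)\Lambda,\qquad
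\frac{\dot Q_{\rm in}}{J}=\theta_h\Lambda,\qquad
\frac{G}{\gamma J}=\big[(s_h-1)\theta_h+(s_c+1)\theta_c\big]\Lambda .
\label{logres}
\end{equation}

This engine is endoreversible at finite current. On each branch $P\propto y\propto e^{-U/\theta}$, so the particle has an exact Boltzmann distribution at an internal temperature $\theta_h<T_h$ or $\theta_c>T_c$. The absorbed and released heats are in the ratio $\theta_h:\theta_c$. Moreover, inserting $P'=FP/\theta$ into Eq.~(\ref{smol}) gives
\begin{equation}
q=\frac{F^2P}{\gamma\theta}\,(T-\theta).
\end{equation}
This is a linear conduction law. If $K_h$ and $K_c$ are the total conductances of the two branches, then $G=\gamma(K_h\theta_h+K_c\theta_c)$. Fixing $G$ thus fixes a weighted sum of conductances.

Now prescribe an efficiency $0<\eta<\eta_C$, put $r=1-\eta$, and choose
\begin{equation}
s_c=\frac{\sqrt\tau+1}{r\tau-1},\qquad s_h=r\sqrt\tau\,s_c .
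\label{slopes}
\end{equation}
Then $s_h-1=k$ and $s_c+1=k\sqrt\tau$, where $k=(1+r\sqrt\tau)/(r\tau-1)$. It follows that $\theta_c/\theta_h=r$, so the efficiency is indeed $\eta$. Equation (\ref{logres}) gives $\gamma\dot W/G=(1-r)/[k(1+r\sqrt\tau)]$, that is,
\begin{equation}
\frac{\gamma\dot W}{G}=\Phi(\eta)\equiv\frac{\tau\,\eta\,(\eta_C-\eta)}{\big[1+(1-\eta)\sqrt\tau\big]^2}.
\label{Phi}
\end{equation}
As $y_0$ runs from $0$ to $\infty$, $G$ takes every positive value. Equation (\ref{Phi}) is therefore realized for every period and every value of the resource.

At $\eta=\eta_{CA}$ the slopes are equal, $s_h=s_c=s=(\sqrt\tau+1)/(\sqrt\tau-1)$, and each bath occupies half of the period. Writing $y_0=s\delta$, we have
\begin{equation}
U=-\frac{2}{1+\sqrt\tau}\ln\Big(1+\frac{|x|}{\delta}\Big)\times\begin{cases}T_h,&x<0,\\ T_*,&x>0,\end{cases}
\qquad
J=\frac{8T_hT_c}{\gamma s(T_h+T_c)L(L+4\delta)},
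\label{opt}
\end{equation}
and the power per unit resource is
\begin{equation}
\Phi(\eta_{CA})=c\equiv\frac{\Delta^2}{4T_*}=\frac12\Big(\cosh\frac\alpha2-1\Big).
\end{equation}

\section{Entropy Production Rate and Maximum Power}

We now show that these ratchets cannot be improved upon. \emph{Every engine of Section II obeys}
\begin{equation}
\gamma\dot W\le cG,\qquad\text{and}\qquad \gamma\dot W\le\Phi(\eta)\,G\quad\text{if }\eta\ge\eta_{CA}.
\label{bound}
\end{equation}

Multiply Eq.~(\ref{smol}) by $J/(TP)$ and integrate. The term $J[\ln(TP)]'$ drops out, which leaves the entropy production rate
\begin{equation}
\dot e_p=\gamma\int\frac{J^2}{TP}\,dx=\int\frac{FJ}{T}\,dx=-\int\frac qT\,dx .
\label{ep}
\end{equation}
Hence $\dot W+T_*\dot e_p=\int FJ\,(T_*-T)/T\,dx$. The geometric mean $T_*$ is the useful reference temperature because
\begin{equation}
\frac{(T_*-T)^2}{T}=\Delta^2-\frac{(T_h-T)(T-T_c)}{T}\le\Delta^2,
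\label{geo}
\end{equation}
with equality at both $T_h$ and $T_c$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\dot W+T_*\dot e_p\le\Delta\sqrt{G\dot e_p/\gamma}.
\label{master}
\end{equation}
Since $0\le1-T_c/T\le\eta_C$, we also have the Clausius inequality
\begin{equation}
\dot W+T_c\dot e_p=\int\Big(1-\frac{T_c}{T}\Big)q\,dx\le\eta_C\dot Q_{\rm in}.
\label{clausius}
\end{equation}
In terms of $z=T_*\dot e_p/\dot W$, these two inequalities read
\begin{equation}
\frac{\gamma\dot W}{G}\le\frac{4cz}{(1+z)^2},\qquad z\le z_\eta\equiv\sqrt\tau\Big(\frac{\eta_C}{\eta}-1\Big).
\label{z}
\end{equation}
The function $4cz/(1+z)^2$ increases up to its maximum $c$ at $z=1$. If $\eta\ge\eta_{CA}$, then $z_\eta\le1$, so we may replace $z$ by $z_\eta$. Substitution gives $4cz_\eta/(1+z_\eta)^2=\Phi(\eta)$, and this proves Eq.~(\ref{bound}).

To find all maximizers, we introduce the local velocity $u=J/P$ and the field $u_*=F(T_*-T)/(2\gamma T_*)$. Equation (\ref{ep}) gives $\dot W=\int(\gamma T_*/T)(2uu_*-u^2)P\,dx$. Completing the square and using Eq.~(\ref{geo}), we obtain
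\begin{equation}
\frac{cG}{\gamma}-\dot W=\int\left[\frac{\gamma T_*}{T}(u-u_*)^2+\frac{F^2(T_h-T)(T-T_c)}{4\gamma T_*T}\right]P\,dx .
\label{deficit}
\end{equation}
At maximum power both terms vanish almost everywhere. Thus $u=u_*$, which forces $F\ne0$, and so $T$ takes only the values $T_h$ and $T_c$. Furthermore, $1+y'=F/(\gamma u)=2T_*/(T_*-T)$. This says that $y'=-s$ in the hot region and $y'=s$ in the cold region. The maximizers are therefore exactly the logarithmic ratchets with these slopes, with any number of teeth.

For each of them, $z=1$, and heat is absorbed only at $T_h$ and released only at $T_c$. Equation (\ref{clausius}) is then an equality and gives $\eta=\eta_C/(1+\tau^{-1/2})=\eta_{CA}$. This completes the proof of Eq.~(\ref{main}). The conclusion is also stable: we show in Appendix I that
\begin{equation}
\gamma\dot W\ge(1-\varepsilon)\,cG\quad\Longrightarrow\quad|\eta-\eta_{CA}|\le C\sqrt\varepsilon ,
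\label{stable}
\end{equation}
where $C$ depends only on $\tau$.

The only property of the current used to prove Eq.~(\ref{bound}) is that it is conserved. The bound therefore also holds on a torus of any dimension, and on any network with $TP$ continuous at the nodes.

\section{Maximum Power for the Exponential Temperature Profile}

We return to the profile of Ref.~\cite{Taye25},
\begin{equation}
T(x)=T_he^{-\alpha x/L},\qquad 0<x<L,
\label{exp}
\end{equation}
which is reset from $T_c$ to $T_h$ at the end of each period. We keep this profile fixed and optimize the potential and the load. \emph{The result depends on the direction of motion:}
\begin{equation}
\sup\frac{\gamma\dot W}{G}=
\begin{cases}
c_0\equiv\dfrac12\Big(\dfrac{\sinh(\alpha/2)}{\alpha/2}-1\Big),&\text{current down the gradient},\\[3mm]
c=\dfrac12\Big(\cosh\dfrac\alpha2-1\Big),&\text{current up the gradient}.
\end{cases}
\label{direction}
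\end{equation}
Comparing the two Taylor series term by term shows that $c_0<c/3$. The engine of Ref.~\cite{Taye25} runs down the gradient, so no change of potential that keeps its direction can bring it near the optimum.

Consider first motion down the gradient, $J>0$. Put $b=1+y'$ and $H=T(c_0b^2+b)$. By Eq.~(\ref{WG}),
\begin{equation}
c_0G-\gamma\dot W=\gamma J\int\frac Hy\,dx=\gamma J\int_0^\infty\frac{dh}{h^2}\int_{\{y<h\}}H\,dx .
\label{layer}
\end{equation}
We show that the inner integral is nonnegative for every $h$. Let $I\subset(0,L)$ be an interval, and let $T_I$ be the temperature at its midpoint. Minimizing over $b$ gives $H\ge T_Ib-(T-T_I)^2/(4c_0T)$. With $\beta=\alpha|I|/2L\le\alpha/2$, we have
\begin{equation}
\int_I\frac{(T-T_I)^2}{T}\,dx=2T_I|I|\Big(\frac{\sinh\beta}{\beta}-1\Big)\le4c_0T_I|I| ,
\end{equation}
and therefore
\begin{equation}
\int_IH\,dx\ge T_I\int_Iy'\,dx .
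\label{interval}
\end{equation}
If $h>\max y$, we take $I=(0,L)$, and the right side vanishes by periodicity. Otherwise $\{y<h\}$ is a union of arcs with $y=h$ at both ends. An arc that avoids the reset contributes a nonnegative amount by Eq.~(\ref{interval}). An arc that contains the reset splits into $I_1=(0,x_1)$ and $I_2=(x_2,L)$ with $x_1\le x_2$. It contributes at least $(T_{I_1}-T_{I_2})[h-y(0)]$, which is nonnegative because $T$ decreases. Hence $\gamma\dot W\le c_0G$.

To see that $c_0$ is sharp, take $b=(T_*-T)/(2c_0T)$. Then $\int b\,dx=L$, so $y=y_0+\int_0^x(b-1)\,dx'$ is periodic. For $I=(0,L)$ all of the above inequalities are equalities, so $\int H\,dx=0$. As $y_0\to\infty$ the weight $1/y$ becomes uniform, and $\gamma\dot W/G\to-\int Tb\,dx/\int Tb^2\,dx=c_0$.

For motion up the gradient, we reflect the profile so that $J$ is again positive, and we place the reset at $x=0$:
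\begin{equation}
T(x)=T_*\exp\Big[\frac{\alpha x}{L}-\frac\alpha2\,\chi\Big(\frac x\delta\Big)\Big],\qquad |x|\le\frac L2 .
\label{reset}
\end{equation}
The choice $\chi={\rm sgn}$ gives the mirror image of Eq.~(\ref{exp}). We also allow $\chi$ to be a fixed smooth, odd, nondecreasing function that equals ${\rm sgn}$ outside $(-1,1)$. This spreads the reset over a width $2\delta$. In both cases $T_c\le T\le T_h$.

Take the slopes of Eq.~(\ref{slopes}), and fix a smooth positive function $Y$ with $Y(\zeta)=-s_h\zeta$ for $\zeta\le-1$ and $Y(\zeta)=s_c\zeta$ for $\zeta\ge1$. For $\delta<L/8$, set
\begin{equation}
y=\delta\,Y(x/\delta),\qquad |x|\le L/4,
\label{design}
\end{equation}
and continue $y$ to a smooth positive periodic function in a way that does not depend on $\delta$. The force follows from Eq.~(\ref{inverse}).

In the core $|x|\le\delta$, $y$ is of order $\delta$ and $y'$ is bounded, so the core contributes $O(1)$ to the integrals in Eq.~(\ref{WG}) as $\delta\to0$. The region $|x|\ge L/4$ does not depend on $\delta$. In between, $y=s_{h,c}|x|$ and $T=T_{h,c}[1+O(|x|/L)]$. Consequently all three relations in Eq.~(\ref{logres}) hold up to $O(1)$ terms, now with $\Lambda=\ln(L/\delta)$. The pair $(\dot W/\dot Q_{\rm in},\gamma\dot W/G)$ therefore tends to $(\eta,\Phi(\eta))$, with an error $O(1/\Lambda)$.

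Choosing $\eta=\eta_{CA}$ proves the second line of Eq.~(\ref{direction}). By Eq.~(\ref{stable}), every other sequence of potentials that approaches this supremum also has limiting efficiency $\eta_{CA}$. The exponential profile thus yields the Curzon--Ahlborn efficiency at maximum power when the engine runs in reverse. The reset then sits at the barrier top, where the weight $1/y$ is concentrated.

\section{Finite Mass and Heat Exchange via Kinetic Energy}

We now give the particle a mass $m$ and take $F$ and $T$ to be smooth. The steady state obeys the Kramers equation
\begin{equation}
v\,\partial_xp+\frac Fm\,\partial_vp=\frac\gamma m\,\partial_v(wp),\qquad w=v+\frac Tm\,\partial_v\ln p .
\label{kramers}
\end{equation}
We use the standard facts that $p$ is smooth and positive and decays rapidly in $v$. Angular brackets denote averages over $p$. The full heat density, including the kinetic leak, is \cite{Sekimoto}
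\begin{equation}
q=\frac\gamma m\int(T-mv^2)\,p\,dv=-\gamma\int vw\,p\,dv .
\label{fullq}
\end{equation}
We define $\dot Q_{\rm in}$ and $\eta$ by Eq.~(\ref{defs}) with this $q$, so that all heat absorbed anywhere counts as input. A temperature gradient now acts as an additional force $F_T$, which we include in the resource:
\begin{equation}
F_T=\frac{(T-mv^2)\,T'}{2T},\qquad
\sqrt{G_*}=\sqrt G+\frac{T_*}{\Delta}\Big\langle\frac{F_T^2}{T}\Big\rangle^{1/2},\qquad G=\langle F^2\rangle .
\end{equation}
\emph{At every mass, Eq.~(\ref{bound}) holds with $G_*$ in place of $G$. At every mass, each point of the curve $\Phi(\eta)$ is approached by engines with the smooth exponential profile (\ref{reset}) and with $G_*/G\to1$.}

To prove the bound, we test Eq.~(\ref{kramers}) against a function $\psi(x,v)$, which gives $\langle mv\,\partial_x\psi+F\partial_v\psi\rangle=\gamma\langle w\,\partial_v\psi\rangle$. Note also that $\int wp\,dv=J$. The choices $\psi=v^2/2$ and $\psi=\ln p$ yield
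\begin{equation}
\dot W=-\langle wF\rangle=\int q\,dx,\qquad \dot e_p\equiv-\int\frac qT\,dx=\gamma\Big\langle\frac{w^2}{T}\Big\rangle .
\end{equation}
The choice $\psi=v^2/2T$ yields $\dot e_p=\langle wF/T\rangle-\langle mv^3T'/2T^2\rangle$. Integration by parts gives $\int w(mv^2-T)p\,dv=\int mv^3p\,dv-3TJ$, and $\int T'/T\,dx=0$. Hence $\dot e_p=\langle w(F+F_T)/T\rangle$. By Eq.~(\ref{geo}) and the Cauchy--Schwarz inequality,
\begin{equation}
\dot W+T_*\dot e_p=\Big\langle\frac{wF(T_*-T)}{T}\Big\rangle+T_*\Big\langle\frac{wF_T}{T}\Big\rangle\le\Delta\sqrt{G_*\dot e_p/\gamma}.
\end{equation}
This is Eq.~(\ref{master}) with $G_*$. Equation (\ref{clausius}) is unchanged, so the argument after Eq.~(\ref{z}) applies as it stands.

To prove sharpness, we first let $m\to0$ with $F$ and $T$ fixed. Appendix II shows that $\dot W$ and $G$ tend to their overdamped values and that
\begin{equation}
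\dot Q_{\rm in}\to\int(q_0)_+\,dx,\qquad q_0=-FJ+\frac J2\,(3T-yT')',\qquad
\Big\langle\frac{F_T^2}{T}\Big\rangle\to\frac{\gamma J}{2}\int y\Big(\frac{T'}{T}\Big)^2dx .
\label{limit}
\end{equation}
The extra term in $q_0$ is the kinetic heat exchange. It adds the known positive contribution $\int PT'^2/(2\gamma T)\,dx$ to the entropy production \cite{MS,Celani,Birrell}.

Now insert the design of Eqs.~(\ref{reset}) and (\ref{design}). In the core,
\begin{equation}
yT'=\alpha\,T\,Y(\zeta)\Big[\frac\delta L-\frac{\chi'(\zeta)}{2}\Big],\qquad \zeta=\frac x\delta ,
\end{equation}
while outside the core $yT'=\alpha yT/L$. The total variation of $3T-yT'$ therefore stays bounded as $\delta\to0$. So does $\int y(T'/T)^2dx$, since in the core the integrand is $O(1/\delta)$. The kinetic terms thus cost $O(1)$ per period, whereas the work per period grows as $\Lambda$. Explicitly, after the limit $m\to0$,
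\begin{equation}
\frac{\dot W}{\dot Q_{\rm in}}=\eta+O(\Lambda^{-1}),\qquad
\frac{\gamma\dot W}{G}=\Phi(\eta)+O(\Lambda^{-1}),\qquad
\frac{G_*}{G}=1+O(\Lambda^{-1/2}).
\end{equation}

Finally, stretching an engine by a factor $a$ at mass $m$ gives the same three ratios as the unstretched engine at mass $m/a^2$. This follows from the scaled equation in Appendix II, which contains the mass only through $\sqrt m/\gamma$ multiplying $\partial_x$ and $F$. For any given mass, we may therefore first make $\delta/L$ small and then make $L$ large. This proves the statement.

In the limit $m\to0$ at fixed smooth $F$ and $T$, the supplement to $G$ is unnecessary. Equation (\ref{master}) holds there for the overdamped entropy production, and the kinetic contribution only increases the left side of Eq.~(\ref{clausius}). Hence Eq.~(\ref{bound}) holds with $G$ and with the full heat input. We have not determined whether $G$ alone also suffices at finite mass.

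\section{Summary and Conclusion}

We have solved the maximum-power problem of the overdamped Brownian heat engine at fixed mean-square force, over all potentials, loads and temperature profiles. The efficiency at maximum power is exactly $1-\sqrt{T_c/T_h}$, and the largest power at any higher efficiency is $\Phi(\eta)G/\gamma$. The optimal engines are logarithmic ratchets, which are endoreversible at finite current. As in the argument of Curzon and Ahlborn, the value of the efficiency is tied to the resource that is held fixed, and we make no claim for other constraints.

The exponential profile, previously known to give this efficiency at zero power, also gives it at maximum power, provided that the particle moves up the gradient and crosses the thermal reset at the barrier top. In this arrangement the kinetic heat leak becomes a vanishing fraction of the heat input. The approach to the optimum is only logarithmic in the ratio of the period to the width of the reset, so coming close to it requires a wide separation of length scales.

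\section*{Appendix I: Efficiency near Maximum Power}

Suppose that $\gamma\dot W\ge(1-\varepsilon)cG$. We may assume that $\varepsilon$ is small, and all constants below depend only on $\tau$. The first inequality in Eq.~(\ref{z}) gives $(1-z)^2\le\varepsilon(1+z)^2$, so $z=1+O(\sqrt\varepsilon)$. The slack in Eq.~(\ref{clausius}) is
\begin{equation}
S[q]=\int\left[q_+\Big(\frac{T_c}{T}-\frac{T_c}{T_h}\Big)+q_-\Big(1-\frac{T_c}{T}\Big)\right]dx,
\end{equation}
and in terms of it $\eta=\eta_C/(1+z/\sqrt\tau+S[q]/\dot W)$.

We compare $q=-FPu$ with $q_*=-FPu_*=F^2P(T-T_*)/(2\gamma T_*)$. Each term in Eq.~(\ref{deficit}) is at most $\varepsilon cG/\gamma$. The first term and the Cauchy--Schwarz inequality give
\begin{equation}
\big|S[q]-S[q_*]\big|\le\int|q-q_*|\,dx=O(\sqrt\varepsilon)\,G/\gamma .
\end{equation}
Where $q_*>0$ we have $T-T_c>T_*-T_c$, and where $q_*<0$ we have $T_h-T>T_h-T_*$. The integrand of $S[q_*]$ is therefore bounded by a constant times the second term in Eq.~(\ref{deficit}), so $S[q_*]=O(\varepsilon)G/\gamma$. Thus $S[q]/\dot W=O(\sqrt\varepsilon)$, and Eq.~(\ref{stable}) follows.

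\section*{Appendix II: Heat Input in the Small-Mass Limit}

Because $\dot Q_{\rm in}$ involves the positive part of $q$, weak convergence of $q$ is not enough to prove Eq.~(\ref{limit}). We obtain the required control from a Hilbert expansion and the relative entropy method \cite{Yau}.

Put $\xi=\sqrt m\,v$ and $\epsilon=\sqrt m/\gamma$, and normalize $p$ in $(x,\xi)$. Equation (\ref{kramers}) becomes
\begin{equation}
\mathcal Cp=\epsilon\mathcal Dp,\qquad \mathcal Cp=\partial_\xi(\xi p+T\partial_\xi p),\qquad \mathcal D=\xi\partial_x+F\partial_\xi .
\label{scaled}
\end{equation}
The moments $M_k(x)=\int\xi^kp\,d\xi$ determine the current $J_m=M_1/(\gamma\epsilon)$ and the heat density $q=(TM_0-M_2)/(\gamma\epsilon^2)$. They satisfy
\begin{equation}
M_k=(k-1)TM_{k-2}+\epsilon\Big(FM_{k-1}-\frac{M_{k+1}'}{k}\Big),\qquad k\ge1 .
\label{moments}
\end{equation}
Integrating over $x$ for even $k$ shows, by induction, that every $\langle|\xi|^k\rangle$ is bounded uniformly for $\epsilon\le1$.

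Equation (\ref{scaled}) has a formal solution $\tilde p=\sum_j\epsilon^jp_j$. Here $p_0$ is $P$ times the local Maxwellian, and each $p_j$ is that Maxwellian times a polynomial in $\xi$ with smooth periodic coefficients. Indeed, $\mathcal C$ is diagonal on Hermite functions, so $\mathcal Cp_{j+1}=\mathcal Dp_j$ can be solved whenever $\int\xi p_j\,d\xi$ is constant in $x$. For the density $n$ of $p_{j-1}$, this condition has the form $[Fn-(Tn)']'=g'$ with $g$ smooth and periodic. It can be solved on the circle because $g'$ has zero mean.

The formal moments $\tilde M_k$ also obey Eq.~(\ref{moments}). The cases $k=1$ and $k=3$ give, to leading order,
\begin{equation}
\tilde M_1=\epsilon\gamma J,\qquad
\tilde M_3=\epsilon\big[2\gamma TJ+FPT-(PT^2)'\big]=\epsilon\gamma J(3T-yT').
\end{equation}
The case $k=2$ then gives $T\tilde M_0-\tilde M_2=\gamma\epsilon^2q_0+O(\epsilon^3)$.

Let $\Psi$ be the formal series $\ln\tilde p$ truncated after order $\epsilon^5$. It is a polynomial in $\xi$. The residual
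\begin{equation}
R=e^{-\Psi}(\mathcal C-\epsilon\mathcal D)e^\Psi=1+\xi\Psi_\xi+T\Psi_{\xi\xi}+T\Psi_\xi^2-\epsilon\mathcal D\Psi
\end{equation}
is a polynomial in $\xi$ and $\epsilon$ that is divisible by $\epsilon^6$. Testing Eq.~(\ref{scaled}) against $\Psi$ and against $\ln p$ gives $\langle\epsilon\mathcal D\Psi\rangle=\langle\xi\Psi_\xi-T\Psi_{\xi\xi}\rangle$ and $\langle T(\partial_\xi\ln p)^2\rangle=1$. Combining these with one integration by parts, we find
\begin{equation}
\big\langle T(\partial_\xi\ln p-\Psi_\xi)^2\big\rangle=\langle R\rangle=O(\epsilon^6).
\end{equation}

Write $\Psi_\xi=-\xi/T+\epsilon a_1+\epsilon^2a_2+\cdots$, where the $a_j$ are polynomials in $\xi$. Multiply $\partial_\xi\ln p-\Psi_\xi$ by $\xi^{k-1}p$, integrate over $\xi$, and apply the Cauchy--Schwarz inequality. This yields
\begin{equation}
M_k=(k-1)TM_{k-2}+T\int\xi^{k-1}(\epsilon a_1+\epsilon^2a_2)\,p\,d\xi+O(\epsilon^3),\qquad k\ge1,
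\end{equation}
with the error measured in $L^1(dx)$. Each use of this relation either lowers $k$ or raises the power of $\epsilon$. After finitely many steps we reach $M_k=g_kM_0+O(\epsilon^3)$, where $g_k$ is quadratic in $\epsilon$ with smooth coefficients. The formal moments obey the same relation, so $g_k$ is the expansion of $\tilde M_k/\tilde M_0$. In particular, in $L^1(dx)$,
\begin{equation}
q=\frac{q_0}{P}\,M_0+O(\epsilon),\qquad M_2=TM_0+O(\epsilon^2),\qquad M_4=3T^2M_0+O(\epsilon).
\label{L1}
\end{equation}

Finally, Eq.~(\ref{moments}) with $k=1$ reads $\gamma J_m=FM_0-M_2'$, so $J_m=\langle F\rangle/(\gamma L)$ is bounded. Every weak limit of $M_0$ therefore solves Eq.~(\ref{smol}). By uniqueness, $M_0\to P$ weakly and $J_m\to J$, which gives the limits of $\dot W$ and $G$. Since $M_0\ge0$, Eq.~(\ref{L1}) implies
\begin{equation}
\int q_+\,dx=\int\Big(\frac{q_0}{P}\Big)_{\!+}M_0\,dx+O(\epsilon)\longrightarrow\int(q_0)_+\,dx .
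\end{equation}
It also gives $\langle F_T^2/T\rangle\to\int PT'^2/(2T)\,dx$. This proves Eq.~(\ref{limit}).

\end{document}
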